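\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{const}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\unit}{\mathbf{1}}
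\newcommand{\id}{\mathrm{id}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Existence of the monodromy cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct the monodromy cycle predicted by Kato, Nakayama, and Usui. For a proper vertical log smooth scheme over the standard log point of an arbitrary field, we show that every power of the $\ell$-adic monodromy operator is induced by a class in the negative homotopy $K$-theory of a log modification of the self-product. The class does not depend on $\ell$. In the semistable case, its leading term is an algebraic cycle on the strata, which answers a question of Consani in all dimensions.
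\end{abstract}
\maketitle

\section{Introduction}

Let $s$ be the standard log point over a field $k$, and let $\ell$ be a prime invertible in $k$. For a proper log smooth fs log scheme $X$ over $s$, Kummer \'etale cohomology provides $\Q_\ell$-vector spaces $H^m_\ell(X)$ with a nilpotent monodromy operator
\[
N\colon H^m_\ell(X)\to H^m_\ell(X)(-1).
\]
If $X$ is the special fiber of a proper semistable scheme over a henselian DVR, then these are the cohomology groups of the geometric generic fiber with Grothendieck's monodromy operator \cite{Nak98}.

Suppose that $X$ is vertical over $s$ and has pure dimension $d$. The K\"unneth formula and Poincar\'e duality turn $N^j$ into a Galois invariant class
\[
[N^j]\in H^{2d}_\ell(X\times_s X)(d-j).
\]
For $j>0$, the twist is less than half the degree, so ordinary algebraic correspondences cannot account for this class.

\

Two geometric origins for $[N^j]$ have been proposed. Consani \cite{Con99} observed that in the semistable case it is represented by cohomology classes on certain strata of a normal crossing model of the self-product. She asked whether these classes are algebraic, and she proved this when $X$ has at worst triple points; see also Bloch's appendix to that paper.

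Kato, Nakayama, and Usui \cite{KNU} formulated a logarithmic Tate conjecture over finite fields, building on the log motives of \cite{IKNU}. There, cycles on a log scheme $Y$ are replaced by classes in the homotopy $K$-theory of the underlying schemes of log modifications $Z\to Y$. Such classes have realizations
\[
\cl_\ell\colon \KH_{2r-m}(\ul{Z})^{(r)}\to H^m_\ell(Y)(r),
\]
where $(r)$ indicates the weight $r$ part with rational coefficients. Applied to $Y=X\times_s X$, the conjecture predicts a \emph{monodromy cycle}, i.e., a class whose realization is $[N]$. We construct it unconditionally and over any field.

\begin{thm}
[See Theorem \ref{cycle.3}]
\label{intro.1}
Let $X$ be a proper vertical log smooth fs log scheme over $s$ of pure dimension $d$. Then there exist a log modification $Z\to X\times_s X$ and classes
\[
\nu_j\in \KH_{-2j}(\ul{Z})^{(d-j)}
\qquad (j\geq 0)
\]
such that $\cl_\ell(\nu_j)=[N^j]$ for every prime $\ell$ invertible in $k$.
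\end{thm}

We do not assume that $X$ is projective, semistable, or liftable to a DVR, and we do not use the weight-monodromy conjecture.

\

The scheme $\ul{Z}$ in Theorem \ref{intro.1} is covered by smooth closed subschemes whose intersections are smooth. Write $Z^{[p]}$ for the disjoint union of their $(p+1)$-fold intersections. The next result removes the restriction on multiple points in Consani's theorem.

\begin{thm}
[See Theorem \ref{cycle.4}]
\label{intro.2}
For every $j\geq 0$, there is a cycle $z_j\in \CH^{d-j}(Z^{[2j]})_\Q$, independent of $\ell$, whose class in the Mayer--Vietoris spectral sequence of $\ul{Z}$ is the leading term of a class mapping to $[N^j]$. If $X$ is strictly semistable, then $Z$ can be chosen strictly semistable.
\end{thm}

Monodromy operators are already known to exist as morphisms of motives, by the work of Ayoub \cite[\S 3.6]{Ayo07}, \cite{Ayo14} and Binda--Gallauer--Vezzani \cite{BGV}. These act on nearby motives. To obtain a monodromy cycle, one has to let the monodromy of \emph{one factor} of a product act on the $K$-theory of a proper scheme. This is what we do.

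\begin{thm}
[See Theorem \ref{family.4}]
\label{intro.3}
Let $X$ and $X'$ be proper vertical log smooth fs log schemes over $s$. Then there exist a log modification $Z\to X\times_s X'$ and homomorphisms
\[
\cN\colon \KH_{n}(\ul{Z})^{(r)}\to \KH_{n-2}(\ul{Z})^{(r-1)}
\qquad (n\leq 1,\ r\in \Z)
\]
such that $\cl_\ell\circ \cN=(1\otimes N)\circ \cl_\ell$ for every prime $\ell$ invertible in $k$.
\end{thm}

Theorem \ref{intro.1} follows by applying $\cN^j$ to the class of the log diagonal.

To prove Theorem \ref{intro.3}, we rescale the structure morphism of $X'$ by a unit $\lambda$. This deforms $Z$ over $\G_m$, and the monodromy of the family around $\lambda=0$ is that of the second factor. After pullback along a power map, the log cohomology of the family is a unipotent motive, so the logarithm of this monodromy acts on its fiber at $1$. We then return to $\ul{Z}$ by showing that its log structure is invisible in negative $K$-theory.

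The use of unipotent motives on $\G_m$ and their fibers at $1$ to describe limits goes back to Spitzweck and Ayoub, see \cite{Ayo15}, and Park \cite{Par24} established this description for motives over the standard log point. The last step is a localization argument of the kind used for Clemens--Schmid sequences in \cite{BGS} and \cite{BGV}.

\subsection*{Notation and conventions}

Apart from geometric base changes, all schemes are separated and of finite type over $k$. Log schemes and their fiber products are fs. A \emph{log modification} is a morphism that is a log blow-up \'etale locally on the target. We use the following symbols:

\begin{tabular}{l|l}
$\ol{k}$ & an algebraic closure of $k$
\\
$t$ & the generator of the log structure $\N\oplus k^*$ of $s$
\\
$\ul{Y}$, $\ol{\cM}_Y$ & the underlying scheme and the characteristic sheaf of $Y$
\\
$\epsilon_Y$ & the projection from the Kummer \'etale to the \'etale site of $Y_{\ol{k}}$
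\\
$H^m_\ell(Y)$ & the Kummer \'etale $\Q_\ell$-cohomology of the log geometric fiber of $Y\to s$
\\
$\DM(V)$ & the $\infty$-category of constructible motives over $V$ with $\Q$-coefficients
\\
$H^m(V,M)$ & the group $\pi_0\Hom_{\DM(V)}(\unit,M[m])$
\end{tabular}

\

We need the following facts about motives.
\begin{enumerate}
\item[(M1)]
$\DM$ has the six operations, with localization, proper base change, and relative purity \cite{CD19}. There are exact symmetric monoidal functors $\rho_\ell\colon \DM(V)\to \mathrm{D}^b_c(V_{\ol{k}},\Q_\ell)$ commuting with the six operations \cite{Ayo14}, \cite[\S 7.2]{CD16}.
\item[(M2)]
$\KH_n(V)_\Q$ is the direct sum of the groups $\KH_n(V)^{(r)}:=H^{2r-n}(V,\unit(r))$, see \cite{Cis13} and \cite[\S 14]{CD19}. If $V$ is smooth, then $H^m(V,\unit(r))$ vanishes for $m>2r$ and equals $\CH^r(V)_\Q$ for $m=2r$.
\item[(M3)]
A regular closed immersion $\delta$ of codimension $d$ has a fundamental class $\delta_*\unit\to \unit(d)[2d]$. It commutes with base changes that keep $\delta$ regular of codimension $d$, and it is the usual Gysin morphism for a pair of smooth schemes \cite{DJK}.
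\end{enumerate}

We also need the following facts about Kummer \'etale cohomology.
\begin{enumerate}
\item[(E1)]
Kummer classes give $R^q\epsilon_{Y*}\Q_\ell\simeq \bigwedge^q\ol{\cM}_Y^\gp\otimes \Q_\ell(-q)$ \cite[Theorem 2.4]{KN99}. Proper direct images commute with strict base change \cite{Nak97}.
\item[(E2)]
$Rf_*\Q_\ell\simeq \Q_\ell$ for a log modification $f$ \cite[\S 6]{Ill02}.
\item[(E3)]
For proper log smooth $Y$ over a standard log point, $H^m_\ell(Y)$ is finite dimensional, the log inertia group $I_s=\prod_{\ell}\Z_\ell(1)$ acts quasi-unipotently, and the K\"unneth formula holds \cite{Nak97}, \cite{Nak98}. The operator $N$ is the logarithm of this action.
\item[(E4)]
If such a $Y$ is vertical of pure dimension $d$, then Poincar\'e duality holds for a trace $\Tr_Y\colon H^{2d}_\ell(Y)(d)\to \Q_\ell$. The trace is compatible with Kummer base change of $s$ and extends the usual trace on the locus where $Y\to s$ is strict \cite[\S 7]{Nak97}.
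\end{enumerate}

For a log modification $Z\to Y$ over $s$, the map $\cl_\ell$ is the composite
\[
H^m(\ul{Z},\unit(r))\xrightarrow{\rho_\ell} H^m_\et(\ul{Z}_{\ol{k}},\Q_\ell(r))\to H^m_\ell(Z)(r)\simeq H^m_\ell(Y)(r).
\]

\section{The logarithm of monodromy for unipotent motives}

Let $\lambda$ be the coordinate of $\G_m$ over $k$, let $h\colon \G_m\to \Spec(k)$ be the projection, and let $\iota\colon \Spec(k)\to \G_m$ be the point $\lambda=1$. This section recalls Ayoub's construction of the monodromy operator in the form that we need.

\begin{df}
\label{uni.1}
An object of $\DM(\G_m)$ is \emph{unipotent} if it belongs to the thick subcategory generated by the objects $h^*A$ with $A\in \DM(k)$.
\end{df}

If $M$ is unipotent, then each $\cH^m(\rho_\ell M)$ is lisse with unipotent monodromy. The action of $\pi_1(\G_{m,\ol{k}},1)$ on its stalk $V$ at $1$ therefore factors through $\Z_\ell(1)$, and it has a logarithm $V\to V(-1)$.

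\begin{const}
\label{uni.2}
Let $\kappa\in H^1(\G_m,\unit(1))$ be the class of the unit $\lambda^{\pm 1}$, and let
\[
\unit\to \cK\to \unit(-1)
\]
be the corresponding extension. Since $\iota^*\kappa=0$, we can fix a splitting $\iota^*\cK\simeq \unit\oplus \unit(-1)$. The realization of $\cK$ is the Kummer sheaf, and its stalk at $1$ is the space of affine functions $f$ on $\Q_\ell(1)$. We choose the exponent $\pm 1$, which only depends on sign conventions, so that $\gamma\in \Z_\ell(1)$ acts by $(\gamma f)(y)=f(y-\gamma)$.

Put $\cL_e:=\Sym^e\cK$. As in \cite[\S 3.6]{Ayo07}, there are cofiber sequences
\[
\cL_{e-1}\to \cL_e\to \unit(-e),
\]
and the composite $\unit(-e)\to \cL_{e-1}[1]\to \unit(-e+1)[1]$ is $e\kappa$. The splitting gives decompositions $\iota^*\cL_e\simeq \bigoplus_{i=0}^e\unit(-i)$ that are compatible as $e$ grows. For $M\in \DM(\G_m)$, put
\[
\Phi^m(M):=\colim_e H^m(\G_m,M\otimes \cL_e).
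\]
Restriction along $\iota$ and projection to the $i$-th summand define natural maps
\[
c_i\colon \Phi^m(M)\to H^m(k,\iota^*M(-i)).
\]
\end{const}

\begin{lem}
\label{uni.3}
If $M$ is unipotent, then $c_0$ is bijective.
\end{lem}
\begin{proof}
Both sides are cohomological functors of $M$, so we may take $M=h^*A$. We have
\[
H^m(\G_m,h^*A(-e))=H^m(k,A(-e))\oplus \kappa\cdot H^{m-1}(k,A(-e-1)).
\]
These groups form the first page of the spectral sequence for the filtration by the $\cL_e$, which converges to $\Phi^*(h^*A)$. The differential from level $e\geq 1$ to level $e-1$ is multiplication by $e\kappa$. It maps the first summand isomorphically onto the second summand, and it kills the second summand since $\kappa^2=0$. Only the first summand in level $0$ survives. Thus $H^m(k,A)\to \Phi^m(h^*A)$ is bijective, and $c_0$ is its inverse.
\end{proof}

\begin{prop}
\label{uni.4}
Let $M$ be unipotent, and put
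\[
N_M:=c_1c_0^{-1}\colon H^m(k,\iota^*M)\to H^m(k,\iota^*M(-1)).
\]
Then for every $\ell$, realization carries $N_M$ to the logarithm of monodromy on the stalk $V$ of $\cH^m(\rho_\ell M)$ at $1$.
\end{prop}
\begin{proof}
Take $\xi\in H^m(\G_m,M\otimes \cL_e)$. Its realization gives a global section of the lisse sheaf $\cH^m(\rho_\ell M)\otimes \rho_\ell\cL_e$. The stalk of this section at $1$ is a polynomial map $f\colon \Q_\ell(1)\to V$, whose constant and linear terms are the realizations of $c_0(\xi)$ and $c_1(\xi)$. Invariance under $\gamma\in \Z_\ell(1)$ means that $f(y)=\gamma f(y-\gamma)$. Hence $f(\gamma)=\gamma f(0)$, and the linear term of $f$ is the logarithm of monodromy applied to $f(0)$.
\end{proof}

\section{Log structures are invisible in negative \texorpdfstring{$K$}{K}-theory}

In this section, we attach a motive $\chi_Y$ on $\ul{Y}$ to a log scheme $Y$ of a simple kind, and we compare its cohomology with the homotopy $K$-theory of $\ul{Y}$.

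\begin{df}
\label{simple.1}
A log scheme $Y$ is \emph{simple} if it is equipped with finitely many sections $x_1,\ldots,x_a\in \Gamma(Y,\ol{\cM}_Y)$ such that at every geometric point, the stalk of $\ol{\cM}_Y$ is freely generated by those $x_i$ whose germs are nonzero.

The preimage of $x_i$ in $\cM_Y$ determines a line bundle $L_i$ on $\ul{Y}$ with a section, which we also denote by $x_i$. Together, these define a strict morphism $Y\to [\A^a/\G_m^a]$. Let $Y_i\subset \ul{Y}$ be the zero scheme of $x_i$. For $I\subset \{1,\ldots,a\}$, put $Y_I:=\bigcap_{i\in I}Y_i$, with $Y_\emptyset=\ul{Y}$. Let $\unit_{Y_I}\in \DM(\ul{Y})$ denote the direct image of the unit.
\end{df}

Every log scheme that is log smooth over $s$ has a simple log modification, see \cite[\S 4]{ACMW} and also \cite[\S 5]{Niz06}.

Suppose that $Y$ is simple and vertical over $s$. After splitting each $x_i$ according to the connected components of $Y_i$, we may write the image of $t$ in $\Gamma(Y,\ol{\cM}_Y)$ as $\sum n_ix_i$ with integers $n_i\geq 1$. We always assume that this has been done. The $Y_i$ cover $\ul{Y}$ as a set. If $Y$ is also log smooth over $s$ and all $n_i$ equal $1$, then $Y$ is called \emph{strictly semistable}.

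\begin{lem}
\label{simple.2}
Let $Y$ be simple, vertical, and log smooth over $s$. Then $Y_I$ is smooth over $k$ for every nonempty $I$.
\end{lem}
\begin{proof}
By Kato's criterion \cite[Theorem 3.5]{Kat89}, $\ul{Y}$ is \'etale locally smooth over $\Spec(k[P]/(\theta))$. Here $P$ is a chart, $\theta\in P$ is the image of $t$, and the torsion of $P^\gp$ has order invertible in $k$. Localize $P$ at the face corresponding to a given point of $Y$. Since $Y$ is simple, $\Spec(k[P])$ becomes $\A^e\times D$ with $D$ a smooth diagonalizable group. The coordinates of $\A^e$ cut out the $Y_i$ through the point. By verticality, each coordinate divides $\theta$. Hence $Y_I$ is locally smooth over the product of $D$ and a coordinate subspace of $\A^e$.
\end{proof}

\begin{const}
\label{simple.3}
Let $Y$ be simple, and let $u_i$ be the inclusion of the complement of the zero section into $L_i$. Define
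\[
\chi_Y:=\bigotimes_{i=1}^a x_i^*u_{i*}\unit\in \DM(\ul{Y}).
\]
Localization and relative purity for the zero section give cofiber sequences
\[
\unit\to x_i^*u_{i*}\unit\to \unit_{Y_i}(-1)[-1].
\]
It follows that $\chi_Y$ commutes with strict base change and has a finite filtration with graded pieces
\begin{equation}
\label{simple.3.1}
\unit_{Y_I}(-|I|)[-|I|],
\qquad I\subset \{1,\ldots,a\}.
\end{equation}
The first step, for $I=\emptyset$, is the unit morphism $\unit\to \chi_Y$.

Give $L_i$ the log structure of its zero section. The natural morphism $R\epsilon_{L_i*}\Q_\ell\to Ru_{i*}\Q_\ell$ is an isomorphism by (E1) and relative purity. Since the section $x_i$ lifts to a morphism of log schemes $Y\to L_i$, we obtain a morphism $x_i^*Ru_{i*}\Q_\ell\to R\epsilon_{Y*}\Q_\ell$. The cup product of these morphisms is a morphism
\begin{equation}
\label{simple.3.2}
\rho_\ell\chi_Y\to R\epsilon_{Y*}\Q_\ell
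\end{equation}
compatible with units and with strict base change. If $Y$ lies over $s$, then it extends $\cl_\ell$ to a map
\[
\cl_\ell\colon H^m(\ul{Y},\chi_Y(r))\to H^m_\ell(Y)(r).
\]
\end{const}

\begin{prop}
\label{simple.4}
Let $Y$ be simple, vertical, and log smooth over $s$. Then the map
\[
H^m(\ul{Y},\unit(r))\to H^m(\ul{Y},\chi_Y(r))
\]
is surjective for $m=2r$ and bijective for $m>2r$.
\end{prop}
\begin{proof}
Let $C$ be the cofiber of $\unit\to \chi_Y$. It is enough to prove that $H^m(\ul{Y},C(r))=0$ for $m\geq 2r$. By \eqref{simple.3.1}, this follows from the vanishing of
\[
H^{m-q}(Y_I,\unit(r-q)),
\qquad q=|I|\geq 1.
\]
These groups vanish by Lemma \ref{simple.2} and (M2), because $m-q>2(r-q)$.
\end{proof}

\section{Deforming a fiber product over \texorpdfstring{$\G_m$}{Gm}}
\label{family}

In this section, $f\colon X\to s$ and $f'\colon X'\to s$ are proper, vertical, and log smooth, and $X$ and $X'$ are simple with sections $x_1,\ldots,x_a$ and $x'_1,\ldots,x'_b$. The images of $t$ are written as
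\[
\tau=\sum n_ix_i,
\qquad
\tau'=\sum n'_ix'_i.
\]
We regard $\tau$ and $\tau'$ as linear forms on the orthant $\R_{\geq 0}^a\times \R_{\geq 0}^b$.

\begin{df}
\label{family.1}
A smooth projective subdivision $\Sigma$ of this orthant is \emph{adapted} if the locus $\{\tau=\tau'\}$ is a union of cones of $\Sigma$.
\end{df}

Adapted subdivisions exist: cut the orthant along the hyperplane, and apply projective toric resolution.

\begin{const}
\label{family.2}
Put $B:=X\times_k X'$ and $T:=\G_m^{a+b}$. For an adapted $\Sigma$, let $\A_\Sigma\to \A^{a+b}$ be the associated toric modification. Pulling it back along the strict morphism $B\to [\A^{a+b}/T]$ gives a log modification
\[
B_\Sigma:=B\times_{[\A^{a+b}/T]}[\A_\Sigma/T]\to B.
\]
Since $\Sigma$ is smooth, $B_\Sigma$ is simple, with one section for each ray of $\Sigma$.

Put $S:=s\times \G_m$. Let $\pi\colon S\to s$ be the projection, and let $\sigma\colon S\to s$ be given by $t\mapsto \lambda t$. Both morphisms are strict. The log blow-up of $s\times_k s$ along its two generators $t,t'$ has underlying scheme $\mathbb{P}^1$, and $(\pi,\sigma)$ identifies $S$ with the open part on which $\lambda=t'/t$ is a unit. The form $\tau'-\tau$ does not change sign on any cone of $\Sigma$, so $B_\Sigma\to s\times_k s$ factors through this blow-up. Therefore
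\[
\cZ:=B_\Sigma\times_{s\times_k s}S
\]
is an open log subscheme of $B_\Sigma$, and in particular it is simple. The projection $g\colon \cZ\to S$ is proper, and $\cZ$ is a log modification of
\[
B\times_{s\times_k s}S=\pi^*X\times_S\sigma^*X'.
\]

Let $Z$ be the fiber of $g$ at $\lambda=1$. It is a simple log modification of $X\times_s X'$, so it is proper, vertical, and log smooth over $s$. Finally, put
\[
M:=\ul{g}_*\chi_\cZ\in \DM(\G_m).
\]
Proper base change gives
\begin{equation}
\label{family.2.1}
H^m(k,\iota^*M(r))\simeq H^m(\ul{Z},\chi_Z(r)).
\end{equation}
\end{const}

\begin{prop}
\label{family.3}
Let $w$ be a positive common multiple of $n'_1,\ldots,n'_b$, and let $[w]\colon \G_m\to \G_m$ be the $w$-th power map. Then $[w]^*M$ is unipotent.
\end{prop}
\begin{proof}
For a $T$-orbit $O\subset \A^{a+b}$, let $B_O\subset \ul{B}$ be the preimage of $[O/T]$. These locally closed subschemes partition $\ul{B}$. For a set $I$ of rays of $\Sigma$, put
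\[
W:=\cZ_I\times_{\ul{B}}B_O,
\]
and let $g_W\colon W\to \G_m$ be the restriction of $\ul{g}$. By \eqref{simple.3.1} and localization, $M$ is an iterated extension of twists and shifts of the motives $g_{W!}\unit$. By base change, it is enough to show that each $g_W$ becomes a constant family after pullback along $[w]$.

Let $T_O\subset T$ be the stabilizer of the points of $O$. It acts on the preimage of $O$ in $\A_\Sigma$ by automorphisms over $O$ that commute with $T$ and preserve the toric divisors. Hence it acts on $\ul{B_\Sigma}\times_{\ul{B}}B_O$ over $B_O$ and preserves the zero scheme of each section of the simple structure. Locally on $B$, the ratio $t'/t$ is the product of a unit on $\ul{B}$ and the monomial with exponent $\tau'-\tau$. It follows that $T_O$ preserves $W$ and multiplies the function $g_W$ by the character $\tau'-\tau$.

We may assume that $B_O$ is nonempty. Since the $X'_i$ cover $\ul{X'}$, some coordinate $x'_i$ vanishes on $O$. The corresponding factor $\G_m$ of $T$ lies in $T_O$ and acts on $g_W$ with weight $n'_i$. Composing with a power map, we obtain an action of $\G_m$ on $W$ such that $g_W(\zeta z)=\zeta^wg_W(z)$. Then
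\[
g_W^{-1}(1)\times \G_m\to W\times_{\G_m,[w]}\G_m,
\qquad
(z,\zeta)\mapsto (\zeta z,\zeta),
\]
is an isomorphism over $\G_m$.
\end{proof}

\begin{thm}
\label{family.4}
Let $Z$ be as in \textup{Construction \ref{family.2}}. For $m\geq 2r-1$, there is a homomorphism
\[
\cN\colon H^m(\ul{Z},\unit(r))\to H^m(\ul{Z},\unit(r-1))
\]
such that $\cl_\ell\circ\cN=(1\otimes N)\circ \cl_\ell$ for every prime $\ell$ invertible in $k$. Here $1\otimes N$ acts on $H^*_\ell(X\times_s X')\simeq H^*_\ell(X)\otimes H^*_\ell(X')$.
\end{thm}
\begin{proof}
By Proposition \ref{family.3}, we can apply Proposition \ref{uni.4} to $[w]^*M(r)$. Since $[w]\iota=\iota$, the isomorphism \eqref{family.2.1} turns $w^{-1}N_{[w]^*M(r)}$ into a map
\[
\cN'\colon H^m(\ul{Z},\chi_Z(r))\to H^m(\ul{Z},\chi_Z(r-1)).
\]
Define $\cN$ as the composite
\[
H^m(\ul{Z},\unit(r))\to H^m(\ul{Z},\chi_Z(r))
\xrightarrow{\cN'} H^m(\ul{Z},\chi_Z(r-1))
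\xleftarrow{\simeq} H^m(\ul{Z},\unit(r-1)).
\]
The last arrow is bijective by Proposition \ref{simple.4}, as $m>2(r-1)$. No prime $\ell$ enters this definition. It remains to prove that $\cl_\ell\circ \cN'=(1\otimes N)\circ \cl_\ell$.

We now work over $\ol{k}$. The cup product morphism
\begin{equation}
\label{family.4.1}
\bigoplus_{p+q=m}\pi^*R^pf_*\Q_\ell\otimes \sigma^*R^qf'_*\Q_\ell\to R^mg_*\Q_\ell
\end{equation}
is an isomorphism of Kummer \'etale sheaves on $S$. Indeed, by strict base change and (E2), its stalks are K\"unneth morphisms over standard log points. In particular, $R^mg_*\Q_\ell$ is lisse.

The log fundamental group of $S$ at $\lambda=1$ is $I_s\times \pi_1(\G_m,1)$. The morphism $\pi$ is trivial on the second factor. The morphism $\sigma$ pulls back the cover defined by $t^{1/e}$ to the cover defined by $(\lambda t)^{1/e}$, so it maps the second factor onto $I_s$ by the tame character. By \eqref{family.4.1}, the logarithm of the action of $\pi_1(\G_m,1)$ on the stalk of $R^mg_*\Q_\ell$ is $1\otimes N$. After pullback along $[w]$, it becomes $w(1\otimes N)$.

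From \eqref{simple.3.2}, we obtain a morphism
\[
\rho_\ell M\to R\ul{g}_*R\epsilon_{\cZ*}\Q_\ell\simeq R\epsilon_{S*}Rg_*\Q_\ell,
\]
and hence, by adjunction, a morphism of sheaves
\begin{equation}
\label{family.4.2}
\epsilon_S^*\cH^m(\rho_\ell M)\to R^mg_*\Q_\ell.
\end{equation}
Since \eqref{simple.3.2} commutes with strict base change, the map $\cl_\ell$ on the group \eqref{family.2.1} is realization followed by the stalk of \eqref{family.4.2} at $1$. After pullback along $[w]$, both sheaves in \eqref{family.4.2} are lisse, so this stalk map commutes with the logarithms of monodromy. Proposition \ref{uni.4} now gives
\[
\cl_\ell\circ N_{[w]^*M(r)}=w(1\otimes N)\circ \cl_\ell.
\]
Division by $w$ completes the proof.
\end{proof}

Theorem \ref{intro.3} follows with $n=2r-m$, because (E2) allows us to replace $X$ and $X'$ by simple log modifications.

\section{The monodromy cycles}

From now on, $X$ is proper, vertical, and log smooth over $s$ of pure dimension $d$. We identify
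\[
H^{2d}_\ell(X\times_s X)(d-j)\simeq \bigoplus_m\Hom(H^m_\ell(X),H^m_\ell(X)(-j))
\]
by sending $\alpha\otimes \beta$ to the map $v\mapsto \Tr_X(v\cup \alpha)\beta$. With this convention,
\begin{equation}
\label{cycle.0.1}
[N^j]=(1\otimes N)^j[\id].
\end{equation}
When $X$ is simple, we use the notation of \S \ref{family} with $X'=X$.

\begin{lem}
\label{cycle.1}
If $X$ is simple, then there is an adapted $\Sigma$ for which the diagonal of $\R_{\geq 0}^a\times \R_{\geq 0}^a$ is a union of cones. If $X$ is strictly semistable, then $\Sigma$ can be chosen so that $Z$ is strictly semistable as well.
\end{lem}
\begin{proof}
For the first claim, cut along $\tau=\tau'$ and all the hyperplanes $x_i=x'_i$, and take a projective toric resolution.

For the second claim, we use the shuffle subdivision, which underlies the usual semistable models of products; compare \cite{Sai03}. Put $y_i:=x_1+\cdots+x_i$ and $y'_i:=x'_1+\cdots+x'_i$. Let $\Sigma$ be the subdivision cut out by all the hyperplanes $y_i=y'_l$. It is projective. Its maximal cones correspond to the total orders on the $y_i$ and $y'_l$ that extend the two given orders, so they are smooth. The loci $\{\tau=\tau'\}=\{y_a=y'_a\}$ and $\{y=y'\}$ are unions of cones. The primitive generators of the rays are $\mathbf{e}_i$, $\mathbf{e}'_l$, and $\mathbf{e}_i+\mathbf{e}'_l$. Only those of the last kind lie on $\{\tau=\tau'\}$ and contribute to $Z$, and $\tau$ takes the value $1$ on them.
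\end{proof}

The following description of the identity correspondence is used in the construction of log motives in \cite[\S 3]{IKNU}. We include the argument for our choice of $Z$.

\begin{prop}
\label{cycle.2}
Suppose that $X$ is simple and that $\Sigma$ is as in \textup{Lemma \ref{cycle.1}}. Then there is a class $\nu_0\in H^{2d}(\ul{Z},\unit(d))$ such that $\cl_\ell(\nu_0)=[\id]$ for every prime $\ell$ invertible in $k$.
\end{prop}
\begin{proof}
Let $\delta\colon \widetilde{X}\to Z$ be the base change of the diagonal $X\to X\times_s X$. Then $\widetilde{X}$ is the log modification of $X$ given by the cones of $\Sigma$ on the diagonal. As these form a subfan of $\Sigma$, the morphism $\delta$ is strict. It is also a proper monomorphism, so it is a strict closed immersion. Both $\widetilde{X}$ and $Z$ are log smooth over $s$, and hence $\ul{\delta}$ is a regular immersion of codimension $d$. Let $\nu_0$ be the composite
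\[
\unit\to \ul{\delta}_*\unit\to \unit(d)[2d],
\]
where the second arrow is the fundamental class of (M3).

The realization of the fundamental class induces a map
\[
\delta_*\colon H^*_\ell(\widetilde{X})\to H^{*+2d}_\ell(Z)(d)
\]
satisfying $\delta_*\delta^*z=z\cup \cl_\ell(\nu_0)$. We claim that $\Tr_Z\circ \delta_*=\Tr_{\widetilde{X}}$. A Kummer base change of $s$ keeps $\ul{\delta}$ regular of codimension $d$, so by (M3) we may assume that $\widetilde{X}$ and $Z$ are saturated over $s$. Their strict loci $U\subset \widetilde{X}$ and $U'\subset Z$ are then dense, open, and smooth over $k$, and $U=\delta^{-1}(U')$. By duality, $H^{2d}_c(\ul{U}_{\ol{k}},\Q_\ell)$ surjects onto $H^{2d}_\ell(\widetilde{X})$. On this group, the claim is the classical compatibility of traces with the Gysin map of the smooth pair $(\ul{U'},\ul{U})$.

Restriction to strict loci shows in the same way that traces are compatible with log modifications and products. For $v,v'\in H^*_\ell(X)$ of complementary degrees, we conclude that
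\[
\Tr_{X\times_s X}\bigl((v\otimes v')\cup \cl_\ell(\nu_0)\bigr)=\Tr_X(v\cup v').
\]
This identity characterizes $[\id]$.
\end{proof}

\begin{thm}
\label{cycle.3}
There exist a simple log modification $Z\to X\times_s X$ and classes
\[
\nu_j\in H^{2d}(\ul{Z},\unit(d-j))=\KH_{-2j}(\ul{Z})^{(d-j)}
\qquad (j\geq 0)
\]
such that $\cl_\ell(\nu_j)=[N^j]$ for every prime $\ell$ invertible in $k$. If $X$ is strictly semistable, then $Z$ can be chosen strictly semistable.
\end{thm}
\begin{proof}
A log modification $X_1\to X$ induces a log modification $X_1\times_s X_1\to X\times_s X$. It also induces an isomorphism on cohomology compatible with $N$ and with traces. We may therefore assume that $X$ is simple.

Choose $\Sigma$ by Lemma \ref{cycle.1} and $\nu_0$ by Proposition \ref{cycle.2}. Since $2d\geq 2(d-j)-1$ for all $j\geq 0$, Theorem \ref{family.4} allows us to define $\nu_{j+1}:=\cN(\nu_j)$ inductively. Then $\cl_\ell(\nu_j)=(1\otimes N)^j[\id]$, which is $[N^j]$ by \eqref{cycle.0.1}.
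\end{proof}

We finish by extracting algebraic cycles from $\nu_j$. For $Z$ as in Theorem \ref{cycle.3} and $p\geq 0$, put
\[
Z^{[p]}:=\coprod_{|I|=p+1}Z_I.
\]
This is a smooth proper scheme by Lemma \ref{simple.2}. The closed cover of $\ul{Z}$ by the $Z_i$ gives the Mayer--Vietoris spectral sequence
\begin{equation}
\label{cycle.4.1}
E_1^{p,q}=H^q_\et(Z^{[p]}_{\ol{k}},\Q_\ell(d-j))\Rightarrow H^{p+q}_\et(\ul{Z}_{\ol{k}},\Q_\ell(d-j)).
\end{equation}
Let $F^\bullet$ be the filtration on its abutment.

\begin{thm}
\label{cycle.4}
For every $j\geq 0$, there is a cycle $z_j\in \CH^{d-j}(Z^{[2j]})_\Q$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}]
The alternating sum of the restrictions of $z_j$ vanishes in $\CH^{d-j}(Z^{[2j+1]})_\Q$.
\item[\textup{(2)}]
For every prime $\ell$ invertible in $k$, the class of $z_j$ in $E_1^{2j,2d-2j}$ is a permanent cycle of \eqref{cycle.4.1}. It represents, modulo $F^{2j+1}$, an element of $F^{2j}H^{2d}_\et(\ul{Z}_{\ol{k}},\Q_\ell(d-j))$ whose image in $H^{2d}_\ell(X\times_s X)(d-j)$ is $[N^j]$.
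\end{enumerate}
\end{thm}
\begin{proof}
The fiber of $\unit\to \unit_{Z_i}$ is the extension by zero of the unit on $\ul{Z}-Z_i$. Since the $Z_i$ cover $\ul{Z}$, the tensor product of these fibers vanishes. In other words, the cube $I\mapsto \unit_{Z_I}$ is cartesian. This gives a finite decreasing filtration $F^\bullet\unit$ of $\unit\in \DM(\ul{Z})$ with graded pieces
\[
\mathrm{gr}^p\unit=\bigoplus_{|I|=p+1}\unit_{Z_I}[-p].
\]
Its realization defines \eqref{cycle.4.1}.

By (M2), we have $H^{2d-p}(Z^{[p]},\unit(d-j))=0$ for $p<2j$. Hence $\nu_j$ lifts to $H^{2d}(\ul{Z},F^{2j}\unit(d-j))$. Fix a lift, and let $z_j$ be its image in
\[
H^{2d}(\ul{Z},\mathrm{gr}^{2j}\unit(d-j))=H^{2d-2j}(Z^{[2j]},\unit(d-j))=\CH^{d-j}(Z^{[2j]})_\Q.
\]
Because $z_j$ comes from $F^{2j}\unit$, all differentials vanish on it and on its realizations. The vanishing of the first differential is (1). The element required in (2) is $\rho_\ell(\nu_j)$, by Theorem \ref{cycle.3}.
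\end{proof}

\begin{rmk}
\label{cycle.5}
Suppose that $Z$ is the special fiber of a strictly semistable scheme over a DVR. Then \eqref{cycle.4.1} maps to the weight spectral sequence, and its term $E_1^{p,q}$ is the summand $H^q_\et(Z^{[p]}_{\ol{k}},\Q_\ell(d-j))$ of the corresponding term there, see \cite{Sai03}. Thus Theorem \ref{cycle.4} says that the class of $N^j$ in the weight spectral sequence is represented by an algebraic cycle on the $(2j+1)$-fold intersections. This is the form in which the question is posed in \cite{Con99}.
\end{rmk}

\begin{rmk}
\label{cycle.6}
Theorem \ref{cycle.3} verifies the prediction of the logarithmic Tate conjecture for the classes $[N^j]$ only. It gives no lower bound for the rank of $N^j$, so it does not imply the weight-monodromy conjecture.
\end{rmk}

\end{document}
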